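\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Herm}{\mathrm{Herm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\title{Stable transfer factors for classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute Langlands' stable transfer factor for the maps of parameters $\phi\mapsto\phi\oplus\nu_k$ between quasi-split symplectic, orthogonal and unitary groups of any rank, over any $p$-adic field. Here $\nu_k$ is the $k$-dimensional irreducible representation of Arthur's $\SL(2)$. For $k=1$ these maps come from the embeddings $\SO(N)\subset\SO(N+1)$ and $\GL(N)\subset\GL(N+1)$ of dual groups. The factor is an explicit phase divided by the absolute value of a resultant, and it is read off from the character of the Weil representation. This extends the Gelfand--Graev formula for $\SL(2)$.
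\end{abstract}

\tableofcontents

\section{Introduction}

To compare the trace formulas of two groups, one must turn test functions on one group into test functions on the other. In Langlands' programme beyond endoscopy \cite{FLN,La13,Ar17}, this operation is the \emph{stable transfer}. Let $H$ and $G$ be quasi-split groups over a $p$-adic field $F$. A homomorphism ${}^LH\times\SL(2,\mathbb C)\to{}^LG$ sends a tempered parameter $\phi$ of $H$ to an Arthur parameter $\phi^G$ of $G$. A stable transfer of $f\in C_c^\infty(G(F))$ is a function $f^H$ such that the stable characters satisfy $S_\phi(f^H)=S_{\phi^G}(f)$ for all $\phi$.

This definition is spectral. The geometric side of the trace formula needs a kernel, the \emph{stable transfer factor}, which gives the stable orbital integrals of $f^H$ in terms of those of $f$. Langlands \cite{La13} raised the problem of finding it and treated the tori of $\SL(2)$. There the kernel comes from the formula of Gelfand and Graev \cite{GGPS}: if $K/F$ is a quadratic field with character $\chi$, the stable character attached to a character $\xi$ of the norm one torus $K^1$ is the principal value
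\begin{equation}\label{GG}
 g\longmapsto\frac{2}{\mathrm{vol}(K^1)}\int_{K^1}\frac{\chi(\tr g-\tr z)}{|\tr g-\tr z|}\,\xi(z)\,dz .
\end{equation}

A different transfer problem was solved by Wen-Wei Li \cite{Li}, following work of Adams \cite{Ad} and Renard \cite{Re} over $\mathbb R$. He built the endoscopic transfer factor of the metaplectic group out of the character of the Weil representation. His construction works because the phase of that character is a Weil index, which changes by a norm residue symbol when one moves inside a stable class. We use the same principle to extend \eqref{GG} to classical groups of any rank.

Our answer is made of the following objects.
\begin{enumerate}
\item The pair $(H,G)$ is one of
\[(\U(N),\U(M)),\quad(\SO(2n+1),\SO(2m+1)),\quad(\SO(2n),\Sp(2m)),\quad(\Sp(2n),\SO(2m)).\]
Up to twists by characters, $\phi^G=\phi\oplus\nu_k$. Here $k\ge0$ is the difference between the dimensions of the standard representations of the dual groups.
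\item The denominator $\rho(h,g)$ is the absolute value of a resultant formed from the characteristic polynomials of $h$ and $g$.
\item The numerator $\Delta(h,g)$ is an explicit phase (Definition \ref{def:factor}). For odd orthogonal groups it is the term $\Delta_0$ of the metaplectic transfer factor of \cite{Li}.
\item The quotient $\Delta/\rho$ is in general not locally integrable. It is regularized with the help of a Tate gamma factor $\beta(s)$ attached to the centralizer of $h$.
\end{enumerate}
Theorem \ref{thm:main} states that the normalized stable orbital integrals
\[
 J_H^{\mathrm{st}}(h,f^H)=|D_H(h)|^{1/2}\Big[\beta(s)\int_{G(F)}f(g)\,\Delta(h,g)\,\rho(h,g)^{s-1}dg\Big]_{s=0}
\]
are those of a test function $f^H$, and that $S_\phi(f^H)=e(\phi)S_{\phi^G}(f)$ for all tempered $\phi$. The constant $e(\phi)$ is $1$ for odd $k$, and is the root number of $\phi$ for even $k$. There is no condition on $p$. We draw three consequences.
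\begin{description}
\item[Tori] (Corollary \ref{cor:tori}). The stable characters of $\U(n)$ that come from the torus $\U(1)^n$ are given by an iterated integral, with no tameness or regularity assumption.
\item[Root numbers] (Corollary \ref{cor:root}). Tempered stable characters of $\SO(2n+1)$ are eigenfunctions of an explicit singular integral operator, with the root numbers as eigenvalues.
\item[Fourier support] (Corollary \ref{cor:secant}). On the Steinberg--Hitchin base of $\Sp(2m)$, the stable character $S_{\phi^G}(f)$ depends only on the restriction of the Fourier transform of $f$ to a secant variety of the rational normal curve.
\end{description}

Few kernels were known. Sakellaridis \cite{Sa} recovered \eqref{GG} from the Kuznetsov formula. Johnstone \cite{Jo} treated unramified elliptic tori of $\SL(\ell)$ for $\ell$ prime, and Johnstone and Luo \cite{JL} treated the symmetric powers of $\GL(2)$; these two works start from explicit supercuspidal characters. Sunohara \cite{Su} deduced the existence of stable transfer from the local Langlands correspondence, so the new part of our theorem is the formula. To our knowledge, apart from cases that reduce to Levi subgroups, isogenies and products, no closed formula was known for a $p$-adic group $H$ of semisimple rank greater than one.

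The proof does not use character tables. By Arthur \cite{Ar13} and Mok \cite{Mok}, stable characters of classical groups are twisted characters of general linear groups. On these groups, adding $\nu_k$ is the Howe correspondence for $(\GL(N),\GL(M))$, and the outer automorphism acts by the Fourier transform. The twisted character is therefore governed by a Gaussian integral, which is the Weil character on the twisted component of the dual pair. The sum of these Gaussian integrals over a stable class is our kernel.

Several ideas are borrowed. Howe and Przebinda \cite{Pr} proposed to transfer individual characters by restricting the Weil character to a dual pair. Twisted characters of small representations of $\GL(3)$ and $\GL(4)$ were computed from the kernel of an intertwining operator by Flicker, Kazhdan and Zinoviev \cite{FK,FZ}. The sections and the Whittaker integral in \S2 are those of Godement and Jacquet (see \cite{Ja}), and the descent along the tower is that of Rallis and Kudla. In \S4 we use Harish-Chandra's submersion principle.

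The paper is arranged as follows.
\begin{itemize}
\item In \S2 we realize the twisted representation attached to $\phi\oplus\nu_k$ and compute its trace.
\item In \S3 we parametrize conjugacy classes and record two integration formulas.
\item In \S4 we evaluate the sums of Gaussian integrals.
\item In \S5 we define the transfer factor and state the theorem, which is proved in \S6.
\item The consequences are in \S7.
\end{itemize}
Archimedean fields are not treated, and Langlands' problem remains open for general homomorphisms of $L$-groups.

\subsection*{Conventions}

\paragraph{Local fields.} $F$ is a finite extension of $\mathbb Q_p$ and $\psi$ is a nontrivial character of $F$. For an \'etale $F$-algebra $A$, put $\psi_A=\psi\circ\tr_{A/F}$ and $|x|_A=|N_{A/F}x|$. Additive measures are self-dual, and $d^\times x=dx/|x|_A$. Quotients carry quotient measures. The field $E$ is $F$ or a quadratic extension of $F$, with conjugation $x\mapsto\bar x$.

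\paragraph{Matrices.} Put $x^*={}^t\bar x$ and $G_N=\GL(N,E)$. For $a\in G_N$ put $|a|=|\det a|_E$. The measure $da$ is $|a|^{-N}$ times the additive measure. Normalized parabolic induction is written $\times$.

\paragraph{Quadratic forms.} Let $q$ be a nondegenerate quadratic form over $F$, with the measure that is self-dual for $\psi(q(v+w)-q(v)-q(w))$. The integral of $\psi\circ q$ over a lattice has absolute value at most $1$. For large lattices, locally uniformly in $q$, it equals the Weil index $\gamma_\psi(q)$ \cite{We}. If $q$ has dimension $2m$, then $\gamma_\psi(cq)=\chi_q(c)\gamma_\psi(q)$, where $\chi_q$ is the Hilbert symbol $(\,\cdot\,,(-1)^m\det q)$.

\section{The twisted general linear group}

\subsection{Twisted representations}

Let $\tilde G_N$ be the set $G_N$, on which $b\in G_N$ acts by $\delta\mapsto b\delta b^*$. Let $\pi$ be an irreducible representation of $G_N$, and let $A$ be an invertible operator with $A\pi(g)=\pi(g^{*-1})A$. Put $\tilde\pi(\delta)=\pi(\delta)A$. The character of $\tilde\pi$ is a locally integrable invariant function $\Theta_{\tilde\pi}$ on $\tilde G_N$ \cite{Cl}.

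Let $J_N$ be the antidiagonal matrix with entry $(-1)^{i-1}$ in row $i$. Its determinant is $1$. The automorphism $\theta(g)=J_Ng^{*-1}J_N^{-1}$ preserves the upper unipotent group $U_N$ and its character $\psi_U(u)=\psi_E(\sum u_{i,i+1})$.

We normalize $A$ as in \cite[\S2.2]{Ar13}. For tempered $\pi$, the operator $\tilde\pi(J_N)$ fixes the $\psi_U$-Whittaker functional. In general this normalization is induced to the standard module and passed to its Langlands quotient. If $\mu$ is a unitary character of $E^\times$ with $\mu(x\bar x)=1$, then twisting $\pi$ by $\mu$ multiplies $\tilde\pi(\delta)$ by $\mu(\det\delta)$.

\subsection{The Weil representation}

Let $M=N+k$ with $k\ge0$. Put $X=\Mat_{N\times M}(E)$, and let $X^\circ$ be the subset of matrices of rank $N$. On $\cS_M=C_c^\infty(X)$ define
\[
 \omega(g,a)\Phi(x)=|g|^{N/2}|a|^{-M/2}\Phi(a^{-1}xg),\qquad
 \hat\Phi(x)=\int_X\Phi(x')\psi_E(\tr xx'^*)\,dx' ,
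\]
for $g\in G_M$ and $a\in G_N$. The Fourier transform carries $\omega(g,a)$ to $\omega(g^{*-1},a^{*-1})$.

For the rest of this section $\pi$ is tempered, with normalized operator $A$. We use the following fact, which is read off from the Cartan decomposition:
\begin{equation}\label{schwartz}
\text{for }\Psi\in C_c^\infty(\Mat_N(E)),\text{ the function }\Psi(a)|a|^{M/2}\text{ is Harish-Chandra Schwartz on }G_N.
\end{equation}

Let $I_M$ be the space of locally constant functions $\varphi:X^\circ\to\pi$ with $\varphi(bx)=|b|^{-M/2}\pi(b)\varphi(x)$. The group $G_M$ acts by $|g|^{N/2}\varphi(xg)$. This is the representation $\Pi=1_{G_k}\times\pi$, which is irreducible \cite{Be}. By \eqref{schwartz} we may define
\[
 \varphi_{\Phi,v}(x)=\int_{G_N}\Phi(ax)|a|^{M/2}\pi(a^{-1})v\,da\in I_M .
\]

\begin{lemma}[cf.\ \cite{Mi}]\label{lem:coinv}
The map $\Phi\otimes v\mapsto\varphi_{\Phi,v}$ identifies the coinvariants $(\cS_M\otimes\pi)_{G_N}$ with $I_M$.
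\end{lemma}
\begin{proof}
The assertion holds with $C_c^\infty(X^\circ)$ in place of $\cS_M$, since $X^\circ$ is a principal $G_N$-bundle over a compact Grassmannian. So it is enough to show that the stratum of rank $r<N$ has no coinvariants.

Functions on that stratum form a representation of $G_N$ normalizedly induced from the upper parabolic subgroup of type $(r,N-r)$. The second block acts on the inducing space by $|\cdot|^{-(M-r)/2}$. By Frobenius reciprocity, a nonzero invariant pairing with $\pi$ would give the exponent $(M-r)/2>0$ on the second block of a Jacquet module of $\pi$. This contradicts Casselman's criterion for temperedness.
\end{proof}

By the lemma, there is a twisted representation $\tilde I_M$ on the space $I_M$ given by
\[
 \tilde I_M(\delta)\varphi_{\Phi,v}=\varphi_{\omega(\delta,1)\hat\Phi,\,Av}.
\]

\subsection{Comparison with the Whittaker normalization}

Put $\varsigma=(-1)^{\lceil k/2\rceil}$, and let $\omega_\pi$ be the central character of $\pi$. Put $e(\pi)=1$ for odd $k$, and $e(\pi)=\epsilon(\frac12,\pi,\psi_E)$ for even $k$.

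\begin{proposition}\label{prop:norm}
We have $\tilde I_M=\omega_\pi(\varsigma)\,e(\pi)\,\tilde\Pi$.
\end{proposition}
\begin{proof}
Put $B_M=\tilde I_M(\varsigma J_M)$. We must show that $B_M=e(\pi)\tilde\Pi(J_M)$. On coinvariants, $B_M$ sends $\Phi\otimes v$ to $\Phi^\sharp\otimes\tilde\pi(J_N)v$, where
\begin{equation}\label{sharp}
 \Phi^\sharp(x)=\hat\Phi(\varsigma J_N^{-1}xJ_M)
 =\int_X\Phi(x')\,\psi_E\Big(\varsigma\sum_{i,j}(-1)^{i+j}x_{ij}\,\overline{x'_{N+1-i,M+1-j}}\Big)dx' .
\end{equation}

\emph{The case $k=0$.} Identify $I_N$ with $\pi$ by evaluation at $1$. Then
\[
 \varphi_{\hat\Phi,Av}(1)=A\int_{G_N}\hat\Phi(a^*)|a|^{N/2}\pi(a)v\,da
 =\gamma(\tfrac12,\pi^\vee,\psi_E)\,A\,\varphi_{\Phi,v}(1)
\]
by the functional equation of \cite{GJ}. The representation $\pi^\vee$ is the Galois conjugate of $\pi$, and $L(\frac12,\pi)$ is finite. So the gamma factor equals $e(\pi)$.

\emph{The case $k=1$.} Let $T(\Phi)$ be the integral of $\Phi(x)\psi_E(-\sum_i x_{i,i+1})$ over the affine space defined by $x_{ii}=1$ and $x_{ij}=0$ for $j<i$. It transforms by $\psi_U$ under $U_M$ and by $\psi_U^{-1}$ under $U_N$.

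The function $a\mapsto T(\omega(1,a)\Phi)$ has compact support modulo $U_N$. Indeed, by the Iwasawa decomposition we may take $a$ diagonal. The support of $\Phi$ then bounds $a_i^{-1}$, and the integral over $x_{i,i+1}$ bounds $a_i$. If $W_\pi$ is the Whittaker functional of $\pi$, it follows that
\[
 W(\Phi\otimes v)=\int_{U_N\backslash G_N}T(\omega(1,a)\Phi)\,W_\pi(\pi(a)v)\,da
\]
is a Whittaker functional on $I_M$. It is nonzero: take $W_\pi(v)\ne0$, and take for $\Phi$ the characteristic function of a small neighbourhood of $(1_N\ 0)$.

Now insert \eqref{sharp}, with $\varsigma=-1$, into $T$. Fourier inversion in the variables $x_{ij}$, $j>i$, imposes $x'_{ii}=1$ and $x'_{ij}=0$ for $j<i$. The entries $x_{ii}=1$ contribute $\psi_E(-\sum_ix'_{i,i+1})$. Thus $T(\Phi^\sharp)=T(\Phi)$. The substitution $a\mapsto\theta(a)$ then gives $W\circ B_M=W$, as required.

\emph{The general case.} Define a $G_N$-equivariant surjection $\cS_{M+2}\to\cS_M$ by sending $\Phi$ to
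\[x\longmapsto\int_{E^N}\Phi(0,x,x_+)\,dx_+.\]
It commutes with $\sharp$, by Fourier inversion in \eqref{sharp}. The change of $\varsigma$ compensates for the shift of the column index. By Lemma \ref{lem:coinv} and Frobenius reciprocity we obtain an embedding
\[
 I_{M+2}\hookrightarrow|\cdot|^{-(k+1)/2}\times I_M\times|\cdot|^{(k+1)/2},
\]
under which $B_{M+2}$ is induced from $B_M$. By iteration, $I_M$ embeds in
\[
 |\cdot|^{-(k-1)/2}\times\dots\times I_{M_0}\times\dots\times|\cdot|^{(k-1)/2},\qquad M_0\in\{N,N+1\},
\]
and $B_M$ is induced from $B_{M_0}$.

The unique irreducible submodule of this representation is the image of the long intertwining operator from the standard module of $\Pi$. That operator commutes with the induced actions of $\theta$. Indeed, its Weyl element has a representative which is a signed permutation matrix, is the identity on the middle block, and preserves $J_M$. Hence the assertion for $M$ follows from the assertion for $M_0$.
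\end{proof}

\subsection{The trace}

Let $\Omega=(0\ 1_N)\GL(M,\mathfrak o_E)\subset X^\circ$. Give it the invariant measure $d\dot x$ such that
\[\int_X\Psi(x)\,dx=\int_\Omega\int_{G_N}\Psi(bx)|b|^Mdb\,d\dot x.\]
For $\tilde f\in C_c^\infty(\tilde G_M)$ put
\[
 f^\wedge(S)=\int_{\tilde G_M}\tilde f(\delta)|\delta|^{N/2}\psi_E(\tr\delta S)\,d\delta,\qquad
 f^\flat(a)=|a|^{M/2}\int_\Omega f^\wedge(x^*ax)\,d\dot x .
\]
Then $f^\wedge\in C_c^\infty(\Mat_M(E))$, so $f^\flat$ is of the form \eqref{schwartz}. The same is true if $f^\wedge$ is replaced by $|f^\wedge|$.

\begin{proposition}\label{prop:trace}
We have $\tr\tilde I_M(\tilde f)=\tr\int_{G_N}f^\flat(a)\tilde\pi(a^{-1})\,da$.
\end{proposition}
\begin{proof}
By definition,
\[
 \tilde I_M(\tilde f)\varphi_{\Phi,v}(x)=\int_{G_N}\int_X\Phi(x')f^\wedge(x'^*ax)|a|^{M/2}\pi(a^{-1})Av\,dx'\,da .
\]
Write $x'=bx''$ with $x''\in\Omega$, replace $a$ by $b^{*-1}a$, and use $\pi(b^*)A=A\pi(b^{-1})$. Against a smooth linear form the integrals converge absolutely, by \eqref{schwartz}. We obtain $\int_\Omega\mathcal K(x,x'')\varphi_{\Phi,v}(x'')\,d\dot x''$, where
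\[
 \mathcal K(x,x'')=\int_{G_N}f^\wedge(x''^*ax)|a|^{M/2}\tilde\pi(a^{-1})\,da .
\]
This kernel is locally constant on $\Omega\times\Omega$, and its values are operators of finite rank. The trace is the integral of $\tr\mathcal K(x,x)$.
\end{proof}

\section{Semisimple conjugacy classes}

\subsection{Parametrization}

A \emph{classical group of size $N$} is one of the following quasi-split groups: $\U(N)$ when $E\ne F$; and, when $E=F$, the group $\Sp(N-1)$ for odd $N$, or $\SO(N+1)$ or $\SO_\chi(N)$ for even $N$. Here $\chi$ is the discriminant character, so $\chi^2=1$.

Consider pairs $(K,z)$ of the following kind. The algebra $K$ is \'etale over $E$. It has an involution $x\mapsto\bar x$ extending that of $E$, and it is free of rank two over the fixed algebra $K^\#$. The element $z$ lies in $K^1=\{z:z\bar z=1\}$ and generates $K$ over $E$.

Let $\Sigma_N$ be the set of isomorphism classes of pairs with $\dim_EK=N$. When $E=F$ and $N$ is odd we require $\dim_EK=N-1$ instead. Give $K^1$ the measure $dz$ obtained from the isomorphism $K^\times/K^{\#\times}\to K^1$, $y\mapsto\bar y/y$. The tori $K^1$ provide local charts of $\Sigma_N$, and hence a measure $dz$ on $\Sigma_N$.

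Call an element $h$ of a classical group $H(F)$ \emph{very regular} if its eigenvalues are distinct. It defines a pair $(K,z)\in\Sigma_N$, after one discards the eigenvalue $1$ in the odd orthogonal case. Its centralizer is $K^1$. The set $\Sigma_H$ of pairs so obtained is $\Sigma_N$, except that for $\SO_\chi(N)$ one needs $\sgn_K|_{F^\times}=\chi$. Here $\sgn_K$ is the product of the norm residue characters of the factors of $K/K^\#$.

Each pair in $\Sigma_H$ corresponds to $\iota$ stable classes, where $\iota=2$ for even orthogonal groups and $\iota=1$ otherwise. See \cite[\S3]{Li} and \cite[\S1]{Wa}. On an even orthogonal group we average all functions and characters over the full orthogonal group.

\subsection{Integration formulas}

Let $D_H$ be the Weyl discriminant. Let $J^{\mathrm{st}}_H(h,f')$ be $|D_H(h)|^{1/2}$ times the stable orbital integral, formed with $dz$. For a function $\varphi$ on $\Sigma_H$, Weyl's formula reads
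\begin{equation}\label{weyl}
 \int_{H(F)}f'\varphi=\iota\int_{\Sigma_H}|D_H|^{1/2}J_H^{\mathrm{st}}(\cdot,f')\,\varphi\,dz .
\end{equation}

For $\delta\in\tilde G_N$ put $\cN\delta=(-1)^{N-1}\delta\delta^{*-1}$. For almost all $\delta$ its eigenvalues define a point of $\Sigma_N$; one discards the eigenvalue $1$ if $E=F$ and $N$ is odd. This is the norm correspondence of twisted endoscopy.

Let $(K,z)\in\Sigma_N$. If $E=F$ and $N$ is odd, put $K_+=K\times F$ and $K_+^\#=K^\#\times F$. Otherwise put $K_+=K$ and $K_+^\#=K^\#$. Fix an $E$-basis of $K_+$. For $y\in K_+^\times$ let $a_y\in G_N$ be the matrix of the form $\tr_{K_+/E}(y\bar vw)$, so that $a_y^*=a_{\bar y}$.

From now on $y\in K^\times$ denotes an element such that
\[ z=(-1)^{N-1}\bar y/y ,\]
with component $1$ on the extra factor $F$ if there is one. Then $a_{cy}^{-1}$ has norm $(K,z)$ for all $c\in K_+^{\#\times}$. Let $j(z)$ be the absolute value of the Weyl discriminant at $(K,z)$ of $\U(N)$, $\SO(N+1)$ or $\Sp(N-1)$, whichever applies.

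\begin{lemma}\label{lem:weyl}
For an integrable function $\varphi$ on $G_N$,
\[
 \int_{G_N}\varphi(a)\,da=\int_{\Sigma_N}j(z)\,O(z,\varphi)\,dz,\qquad
 O(z,\varphi)=\int_{(K_+^{\#\times}\times G_N)/K_+^\times}\varphi(b^*a_{cy}b)\,d^\times c\,db ,
\]
where $r\in K_+^\times$ sends $(c,b)$ to $(c/r\bar r,\,rb)$.
\end{lemma}
\begin{proof}
The inner quotient is the set of all $a$ such that $a^{-1}$ has norm $(K,z)$ \cite[\S1]{Wa}. It remains to compute the Jacobian of $(y,b)\mapsto b^*a_yb$ at $b=1$, in the directions transverse to $K_+$.

Over $\bar F$, index the $F$-homomorphisms $K_+\to\bar F$ by letters $i$, with involution $i\mapsto\bar i$. The transverse coordinates are the entries $X_{il}$, where $i\ne l$ agree on $E$. The differential $X\mapsto X^*a_y+a_yX$ splits into blocks. The pair $(X_{il},X_{\bar l\bar i})$ gives the determinant $y_iy_{\bar l}-y_ly_{\bar i}=\pm y_iy_l(z_i-z_l)$. If $l=\bar i$ there is a single coordinate, multiplied by $y_i+y_{\bar i}=y_i(1-(-1)^Nz_i)$.

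The product of the absolute values is $|y|_{K_+}^{N-1}j(z)$. The measure $da$ contributes $|y|_{K_+}^{-N}$, and $d^\times y=dz\,d^\times c$.
\end{proof}

Let $\|z\|$ be the largest absolute value of an eigenvalue of $z$. Call a function on $\Sigma_N$ \emph{rapidly integrable} if its product with every power of $1+\log\|z\|$ is integrable. We shall use Harish-Chandra's estimate, in the twisted form of \cite[\S\S4--5]{MW}:
\begin{equation}\label{HC}
\text{for Schwartz $\varphi$, the function $j(z)^{1/2}O(z,|\varphi|)$ is finite and rapidly integrable.}
\end{equation}

\section{The character of the Weil representation}

The operator $\Phi\mapsto\omega(\delta,a^{-1})\hat\Phi$ has kernel $|\delta|^{N/2}|a|^{M/2}\psi_E(\tr ax\delta x'^*)$. Its formal trace is a Gaussian integral. We sum these integrals over a stable class of elements $a$, as distributions in $\delta$.

\subsection{Hermitian forms}

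Let $\lambda_K$ be the Weil index of $x\mapsto\tr_{K^\#/F}(x\bar x)$. The rule for changing signs \cite[\S4.3]{Li} is
\begin{equation}\label{sign}
 \gamma_\psi\big(\tr_{K^\#/F}(c\,x\bar x)\big)=\lambda_K\sgn_K(c),\qquad c\in K^{\#\times}.
\end{equation}
In particular $\lambda_K^2=\sgn_K(-1)$. Define
\[
 \beta_K(s)=\lambda_K^{-1}\,\gamma(s,\sgn_K,\psi_{K^\#}),
\]
where $\gamma$ is the product of Tate's gamma factors over the factors of $K^\#$.

\begin{lemma}\label{lem:herm}
Let $M\ge1$ and $\varphi\in C_c^\infty(\Herm_M(K))$. The integral in
\[
 Z_s(\varphi)=\lambda_K^M\beta_K(s)\int\varphi(B)\sgn_K(\det B)\,|\det B|_{K^\#}^{s-1}\,dB
\]
converges absolutely for $\Re s>0$. The function $Z_s(\varphi)$ is meromorphic in $s$ and holomorphic at $0$. Its value at $0$ is
\[
 \Gamma(\varphi)=\int_{(K^{\#\times}\times K^M)/K^\times}\sgn_K(c)^M|c|_{K^\#}^M
 \Big(\int\varphi(B)\psi_{K^\#}(c\,xBx^*)\,dB\Big)d^\times c\,dx .
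\]
\end{lemma}
\begin{proof}
Both sides factor over the factors of $K^\#$. So assume that $K^\#$ is a field, and drop it from the absolute values. The outer integral in $\Gamma$ converges absolutely. Indeed, the inner integral is a test function of $cx^*x$, and $x$ may be taken in a compact set of primitive vectors.

For $M=1$ we have $\Gamma(\varphi)=\int\hat\varphi(c)\sgn_K(c)\,dc$, and the lemma is Tate's functional equation.

Let $M\ge2$, and suppose first that $B_{11}\ne0$ on the support of $\varphi$. Complete the square:
\[
 xBx^*=b\,(x_1+x'v)\overline{(x_1+x'v)}+x'B'x'^*,\qquad b=B_{11},\quad\det B=b\det B'.
\]
The map $B\mapsto B'$ is a submersion. In $\Gamma$, integrate first over $x_1$ in a large lattice, with $(c,x')$ fixed. By \eqref{sign} this gives $\lambda_K\sgn_K(cb)|cb|^{-1}$. Hence $\Gamma(\varphi)=\lambda_K\Gamma(\varphi')$, where $\varphi'dB'$ is the direct image of $\sgn_K(b)|b|^{-1}\varphi\,dB$. We may assume that $|b|$ is constant on the support of $\varphi$. Then $Z_s(\varphi)=\lambda_K|b|^sZ_s(\varphi')$, and we conclude by induction.

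Under $B\mapsto rBr^*$, the generalized functions $\Gamma$ and $Z_s$ are multiplied by $|\det r|_K^{-1}$ and $|\det r|_K^{s-1}$. Every nonzero $B$ has a translate with $B_{11}\ne0$. So the lemma holds whenever $\varphi(0)=0$.

Finally let $\Lambda$ be a lattice in $\Herm_M(K)$ and $\varpi$ a uniformizer of $K^\#$. By homogeneity,
\[
 \Gamma(1_{\varpi^2\Lambda})=|\varpi|^{2M(M-1)}\Gamma(1_\Lambda),\qquad
 Z_s(1_{\varpi^2\Lambda})=|\varpi|^{2M(M-1+s)}Z_s(1_\Lambda).
\]
As $M\ge2$, summing a geometric series gives all the assertions for $1_\Lambda$ from those for $1_\Lambda-1_{\varpi^2\Lambda}$.
\end{proof}

\subsection{Symmetric forms}

Let $M$ be even and $\chi^2=1$. For an invertible symmetric matrix $B$ over $F$, put $q_B(x)=\frac12xB\,{}^tx$ and
\[
 Q_\chi(B)=\begin{cases}2\gamma_\psi(q_B)|\det B|^{-1/2}&\text{if }\chi_{q_B}=\chi,\\0&\text{otherwise.}\end{cases}
\]
The function $|\det B|^{-1/2}$ is locally integrable, by the induction just used.

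\begin{lemma}\label{lem:sym}
For a test function $\varphi$ on symmetric matrices,
\[
 \int_{(F^\times\times F^M)/F^\times}\chi(c)|c|^{M/2}\Big(\int\varphi(B)\psi(c\,q_B(x))\,dB\Big)d^\times c\,dx=\int\varphi(B)Q_\chi(B)\,dB .
\]
\end{lemma}
\begin{proof}
The outer integral is $\frac{|2|}2\sum_{c\in F^\times/F^{\times2}}\int_{F^M}dx$. Integrate $x$ over larger and larger lattices. By dominated convergence, the term of index $c$ is $\int\varphi(B)\chi(c)\gamma_\psi(cq_B)|\det B|^{-1/2}dB$. Now use $\gamma_\psi(cq_B)=\chi_{q_B}(c)\gamma_\psi(q_B)$ and $\#(F^\times/F^{\times2})=4/|2|$.
\end{proof}

\subsection{Restriction to the twisted group}

Let $(K,z)$ and $y$ be as in \S3. For $\delta\in\tilde G_M$ put
\[
 \ell(\delta)=y\delta+\bar y\delta^*\in\Herm_M(K_+).
\]
Let $u(\delta)\in K^\#$ be the determinant of its component in $\Herm_M(K)$.

\begin{lemma}\label{lem:subm}
The map $\GL(M,K_+)\times\tilde G_M\to\Herm_M(K_+)$, $(r,\delta)\mapsto r\ell(\delta)r^*$, is a submersion.
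\end{lemma}
\begin{proof}
We may take $r=1$. Let $S\in\Herm_M(K_+)$ be orthogonal to the image of the differential for the trace pairing. Varying $r$ gives $\ell(\delta)S=0$. Varying $\delta$ gives $\sum_\sigma\sigma(y)\sigma(S)=0$, where $\sigma$ runs over the $E$-homomorphisms $K_+\to\bar F$.

By the first equation, the columns of $\sigma(S)$ lie in the eigenspace of $\delta^{*-1}\delta$ for the eigenvalue $-\sigma(\bar y/y)$. These eigenvalues are distinct. The second equation therefore forces $S=0$.
\end{proof}

If $K_+=K$, put $\kappa(c)=\sgn_K(c)^M$ and $Q(\delta)=1$. If $K_+=K\times F$, assume that $M$ is even, and put $\kappa(c,c_0)=\chi(c_0)$ and $Q(\delta)=Q_\chi(\delta+{}^t\delta)$.

\begin{proposition}\label{prop:gauss}
Let $f_1\in C_c^\infty(\tilde G_M)$. Suppose that the outer integral in
\[
 \mathcal J(y,f_1)=\int_{(K_+^{\#\times}\times K_+^M)/K_+^\times}\kappa(c)|c|_{K_+}^{M/2}
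 \Big(\int f_1(\delta)\psi_{K_+}(cy\,x\delta x^*)\,d\delta\Big)d^\times c\,dx
\]
converges absolutely. Then
\[
 \mathcal J(y,f_1)=\Big[\lambda_K^M\beta_K(s)\int f_1(\delta)Q(\delta)\sgn_K(u(\delta))\,|u(\delta)|_{K^\#}^{s-1}\,d\delta\Big]_{s=0}.
\]
The last integral converges absolutely for $\Re s>0$. The bracket is meromorphic in $s$, holomorphic at $0$, and locally constant in $y$.
\end{proposition}
\begin{proof}
Let $dr$ be the probability measure on a compact open subgroup of $\GL(M,K_+)$. By Lemma \ref{lem:subm}, the direct image of $f_1(\delta)\,dr\,d\delta$ is $\varphi(B)\,dB$ for a test function $\varphi$. Adding $y$ as a variable shows that $\varphi$ is locally constant in $y$.

Apply Lemma \ref{lem:herm} to $\varphi$, together with Lemma \ref{lem:sym} on the extra factor. In the Gaussian integral, Fubini's theorem and the substitution $x\mapsto xr^{-1}$ remove $r$ and leave $\mathcal J(y,f_1)$. On the other side, the functions $\sgn_K(\det B)|\det B|^{s-1}$ and $Q_\chi$ are invariant under the compact subgroup, so $r$ disappears there too.
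\end{proof}

\section{Stable transfer}

\subsection{Stable characters}

An Arthur parameter $\phi$ of a classical group $H$ of size $N$ is viewed as an $N$-dimensional representation of $WD_E\times\SL(2,\mathbb C)$. For unitary groups we use standard base change. Let $\pi_\phi$ be the corresponding representation of $G_N$, and $S_\phi$ the stable character of $H(F)$ attached to $\phi$. Put $\phi_0=\chi\oplus\nu_{N-1}$ for $H=\SO_\chi(N)$, and $\phi_0=\nu_N$ otherwise.

The next theorem is due to Arthur and Mok. The hypotheses on which their work depended are proved in \cite{AGIKMS,HD}.

\begin{theorem}\label{thm:AM}
There is a function $C_H$ on $\tilde G_N$, vanishing where $\cN\delta\notin\Sigma_H$, with the following properties.
\begin{enumerate}
\item[(i)] $\Theta_{\tilde\pi_\phi}(\delta)=C_H(\delta)S_\phi(\cN\delta)$ for every $\phi$.
\item[(ii)] If $H$ is not the split $\SO(2)$, then for each $f\in C_c^\infty(H(F))$ there is $\tilde f\in C_c^\infty(\tilde G_N)$ such that $f\,dh$ and $C_H\tilde f\,d\delta$ have the same direct image on $\Sigma_H$.
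\item[(iii)] $S_{\phi_0}=1$. If $\phi$ factors through a Levi subgroup, then $S_\phi$ is induced from the corresponding stable character of that subgroup.
\end{enumerate}
\end{theorem}

Part (i) is \cite[Theorem 2.2.1]{Ar13} and \cite[Theorem 3.2.1]{Mok}, rewritten with the Weyl integration formula. For the split $\SO(2)$ it is the character formula for the principal series of $\mathrm{PGL}(2)$. Part (ii) is the surjectivity of twisted transfer, \cite[Corollary 2.1.2]{Ar13} and \cite[Proposition 3.1.1]{Mok}. In (iii), the packet of $\phi_0$ consists of the trivial representation.

We also need the stable Paley--Wiener theorem \cite[\S6]{Ar96}. We combine it with the fact that discrete parameters give a basis of the stable elliptic characters \cite{Ar13,Mok,Moe}. A \emph{family} is the set of unitary unramified twists of a tempered discrete parameter of a Levi subgroup $L$.

\begin{theorem}\label{thm:PW}
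\begin{enumerate}
\item[(i)] Suppose that a function of tempered parameters is supported on finitely many families, and is a trigonometric polynomial on each. Then it has the form $\phi\mapsto S_\phi(f')$ with $f'\in C_c^\infty(H(F))$.
\item[(ii)] Every test function on the very regular elliptic stable classes of $L$ is a finite sum of integrals, over families of $L$, of $|D_L|^{1/2}S_\phi$ against trigonometric polynomials.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:unique}
Let $\varphi$ be locally constant and rapidly integrable on $\Sigma_H$. If $\int\varphi\,|D_H|^{1/2}S_\phi\,dz=0$ for all tempered $\phi$, then $\varphi=0$.
\end{corollary}
\begin{proof}
Otherwise let $L$ be minimal among the Levi subgroups on which $\varphi$ is nonzero. Then $\varphi|_L$ is supported on elliptic classes. By the formula for induced characters, it is orthogonal to $|D_L|^{1/2}S_\phi$ for all tempered discrete parameters of $L$. These functions are bounded on elliptic classes. By (ii) and Fubini's theorem, $\varphi|_L$ is orthogonal to all test functions, a contradiction.
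\end{proof}

\begin{lemma}\label{lem:C}
If $H=\SO_\chi(2n)$, then $C_H(\delta)=\chi(-1)^n|\delta|^{1/2}Q_\chi(\delta+{}^t\delta)$. In the other cases $C_H=1$.
\end{lemma}
\begin{proof}
By Theorem \ref{thm:AM}, $C_H$ is the twisted character of $\pi_{\phi_0}$. In the other cases $\tilde\pi_{\phi_0}$ is trivial. For $\SO_\chi(2n)$ we have $\pi_{\phi_0}=1_{G_{2n-1}}\times\chi$. Apply Propositions \ref{prop:norm} and \ref{prop:trace} to the character $\chi$ of $G_1$, with $k=2n-1$, and then Lemma \ref{lem:sym}.
\end{proof}

That this twisted transfer factor is governed by the form $\delta+{}^t\delta$ is due to Waldspurger \cite{Wa}.

\subsection{The transfer factor}

Let $H$ and $G$ have sizes $N$ and $M=N+k$, where $k\ge0$ and $H$ has positive rank. We consider four cases. In case (U), fix a character $\mu$ of $E^\times$ extending $\sgn_E$.
\[
\begin{array}{c|c|c|c|c|c}
 &H&G&(N,M)&\mu_H&\mu_G\\ \hline
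 \mathrm{(U)}&\U(N)&\U(M)&(N,M)&\mu^M&\mu^N\\
 \mathrm{(B)}&\SO(2n+1)&\SO(2m+1)&(2n,2m)&1&1\\
 \mathrm{(C)}&\Sp(2n)&\SO_\chi(2m)&(2n+1,2m)&\chi&1\\
 \mathrm{(D)}&\SO_\chi(2n)&\Sp(2m)&(2n,2m+1)&1&\chi
\end{array}
\]
For a tempered parameter $\phi$ of $H$, put
\[
 \phi^G=\big((\phi\otimes\mu_H)\oplus\nu_k\big)\otimes\mu_G,\qquad
 e(\phi)=\begin{cases}1&k\text{ odd},\\ \epsilon(\frac12,\phi\otimes\mu_H,\psi_E)&k\text{ even}.\end{cases}
\]
The twists ensure that $\phi^G$ has the sign and determinant of a parameter of $G$.

\begin{definition}\label{def:factor}
Let $h\in H(F)$ be very regular, with pair $(K,z)$, and let $g\in G(F)$. Put $\zeta=(-1)^{k-1}z$.

In case (U), put $R=N_{K/E}\det(g-\zeta)$ and
\[
 \rho(h,g)=|R|_E^{1/2},\qquad\Delta(h,g)=\big(\lambda_E\,\mu(-1)^{\lceil k/2\rceil}\big)^{MN}\mu(R).
\]

In the other cases, let $w_1^{\pm1},\dots,w_m^{\pm1}$ be the eigenvalues of $g$, omitting one eigenvalue $1$ in case (B). Put $P_g(t)=\prod_i(t-w_i-w_i^{-1})$ and $\tau=\zeta+\zeta^{-1}\in K^\#$. Define
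\[
 \rho(h,g)=|P_g(\tau)|_{K^\#},\qquad
 \Delta(h,g)=\begin{cases}
 \sgn_K\big(P_g(-2)P_g(\tau)\big)&\mathrm{(B)},\\
 \sgn_K\big(P_g(-2)P_g(\tau)\big)\,\chi\big(N_{K^\#/F}(\tau-2)\big)&\mathrm{(C)},\\
 \sgn_K\big((-1)^mP_g(\tau)\big)&\mathrm{(D)}.
 \end{cases}
\]
These expressions make sense for almost all $g$. For $f\in C_c^\infty(G(F))$ put
\[
 Z(s,h,f)=\beta_K(s)\int_{G(F)}f(g)\,\Delta(h,g)\,\rho(h,g)^{s-1}\,dg .
\]
\end{definition}

\subsection{Statement of the transfer}

\begin{theorem}\label{thm:main}
Let $f\in C_c^\infty(G(F))$.
\begin{enumerate}
\item For very regular $h$, the integral in $Z(s,h,f)$ converges absolutely when $\Re s>0$. The function $Z(s,h,f)$ is meromorphic in $s$ and holomorphic at $0$.
\item There is $f^H\in C_c^\infty(H(F))$ such that, for all very regular $h$,
\[ J_H^{\mathrm{st}}(h,f^H)=|D_H(h)|^{1/2}Z(0,h,f). \]
\item For every tempered parameter $\phi$ of $H$, we have $S_\phi(f^H)=e(\phi)\,S_{\phi^G}(f)$.
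\end{enumerate}
\end{theorem}

\begin{remark}
A split factor of $K/K^\#$ gives a simple zero of $\beta_K$ at $s=0$. It contributes a delta function, which forces the corresponding eigenvalues of $\zeta$ to be eigenvalues of $g$. A field factor contributes a principal value.

If $K$ is a field, Tate's formulas give $\beta_K(0)=2/\mathrm{vol}(K^1)$. So case (D) with $n=m=1$ is formula \eqref{GG}. In case (B), $\Delta(h,g)$ is the factor $\Delta_0(\delta',\delta'')$ of \cite[\S5.3]{Li}, where $\delta'$ has the eigenvalues $w_i^{\pm1}$ and $\delta''$ has those of $\zeta$.
\end{remark}

\section{Proof of the transfer}

Let $\phi$ be tempered, and put $\pi=\pi_\phi\otimes\mu_H$. Then $\Pi=1_{G_k}\times\pi$ equals $\pi_{\phi^G}\otimes\mu_G^{-1}$, and $e(\pi)=e(\phi)$. The sign $\omega_\pi(\varsigma)$ does not depend on $\phi$. In cases (U), (B), (C), (D) it equals respectively
\[
 \mu(\varsigma)^{MN},\qquad1,\qquad\chi(-1)^{m-n},\qquad\chi(-1)^{m-n+1}.
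\]
For $y'\in K_+^\times$ put $\alpha(y')=\mu_H(\det a_{y'})^{-1}C_H(a_{y'}^{-1})$. Theorem \ref{thm:AM} gives
\begin{equation}\label{theta}
 \Theta_{\tilde\pi}(a_{cy}^{-1})=\alpha(cy)\,S_\phi(h).
\end{equation}

\subsection{Comparison of the factors}

\begin{lemma}\label{lem:compare}
Let $h$ have pair $(K,z)\in\Sigma_H$. Then $\alpha(cy)=\kappa(c)\alpha(y)$. For almost all $\delta\in\tilde G_M$, with norm $g$,
\begin{equation}\label{compare}
 \omega_\pi(\varsigma)\,j(z)\,\alpha(y)\,|y|_K^{M/2}|\delta|^{N/2}\lambda_K^MQ(\delta)\,\frac{\sgn_K(u(\delta))}{|u(\delta)|_{K^\#}}
 =\iota\,|D_H(h)|\,\frac{C_G(\delta)}{\mu_G(\det\delta)}\,\frac{\Delta(h,g)}{\rho(h,g)} .
\end{equation}
Moreover $|u(\delta)|_{K^\#}/\rho(h,g)$ extends to a locally constant positive function on $\tilde G_M$.
\end{lemma}
\begin{proof}
Write $u=u(\delta)$. Factoring $\delta^*$ out of $\ell(\delta)$ gives
\begin{equation}\label{u}
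 u=y^M\,\overline{\det\delta}\,\det(\cN\delta-\zeta).
\end{equation}
Hence $|u|_{K^\#}=|y|_K^{M/2}|\delta|^{[K:E]/2}\rho(h,g)$, with an extra factor $|1-z|_K^{1/2}$ in case (D). This proves the last assertion. Also $j(z)=|D_H(h)|$, with an extra factor $|1-z|_K$ in case (D).

\emph{Case} (U). Put $d=\det a_1\in F^\times$. Then $\alpha(y)=\mu(d\,N_{K/E}y)^{-M}$. On $K^{\#\times}$ we have $\sgn_K=\mu\circ N_{K/E}$, which gives the first assertion. Diagonalizing the Hermitian form $a_1$ and using \eqref{sign} gives $\lambda_K=\lambda_E^N\mu(d)$. By \eqref{u},
\[
 \sgn_K(u)=\mu(N_{K/E}y)^M\mu(\det\delta)^{-N}\mu(R).
\]
Thus $\alpha(y)\lambda_K^M\sgn_K(u)=\lambda_E^{MN}\mu_G(\det\delta)^{-1}\mu(R)$, and \eqref{compare} follows.

\emph{Cases} (B) \emph{and} (C). Here $\zeta=\bar y/y$, so $u=(y\bar y)^m\det\delta\,P_g(\tau)$. The determinant of the alternating matrix $\delta-{}^t\delta$ is a square, and it equals $(-1)^mP_g(-2)\det\delta$. Since $\lambda_K^{2m}=\sgn_K(-1)^m$, we get
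\[
 \lambda_K^M\sgn_K(u)=\sgn_K\big(P_g(-2)P_g(\tau)\big).
\]
In case (B) we have $\alpha=\kappa=Q=C_G=1$, and we are done.

In case (C), the form $a_{cy}-{}^ta_{cy}$ on $K$ is alternating. So the determinant of $a_{cy}$ on $K$ is $N_{K/F}(1-z)=N_{K^\#/F}(2-\tau)$ up to squares. Therefore
\[\alpha(cy,c_0)=\chi(c_0)\,\chi\big(N_{K^\#/F}(2-\tau)\big).\]
By Lemma \ref{lem:C}, $|\delta|^{1/2}Q(\delta)=\chi(-1)^mC_G(\delta)$. Multiplying by $\omega_\pi(\varsigma)$ leaves $\chi(-1)^n$, which turns $2-\tau$ into $\tau-2$.

\emph{Case} (D). Here $z=-\bar y/y$ and $\sgn_K|_{F^\times}=\chi$. The quadratic forms attached to $a_y^{-1}$ and $a_y$ are equivalent, and the second is $\tr_{K^\#/F}((y+\bar y)x\bar x)$. By Lemma \ref{lem:C} and \eqref{sign},
\[
 \alpha(y)=2\chi(-1)^n\lambda_K\sgn_K(y+\bar y)\,|1-z|_K^{-1/2}.
\]
This gives the first assertion, since $M$ is odd. By \eqref{u},
\[
 u=(y\bar y)^m(y+\bar y)\det\delta\cdot(-1)^mP_g(\tau).
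\]
The two factors $\sgn_K(y+\bar y)$ cancel, and so do the powers of $|1-z|_K$. The remaining constant is $2\chi(-1)^{m-n+1}\chi(-1)^n\lambda_K^{2m+2}=2=\iota$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By Theorem \ref{thm:AM}(ii), there is $\tilde f\in C_c^\infty(\tilde G_M)$ such that
\begin{equation}\label{match}
 \mu_G(\det\delta)^{-1}C_G(\delta)\tilde f(\delta)\,d\delta\quad\text{and}\quad f(g)\,dg\quad\text{have the same image on }\Sigma_G .
\end{equation}
Then $\tr\tilde\Pi(\tilde f)=S_{\phi^G}(f)$ by part (i) of that theorem. Propositions \ref{prop:norm} and \ref{prop:trace} give
\begin{equation}\label{step1}
 e(\phi)S_{\phi^G}(f)=\omega_\pi(\varsigma)\,\tr\int_{G_N}f^\flat(a)\tilde\pi(a^{-1})\,da .
\end{equation}

\paragraph{Expansion over stable classes.}
Since $S_\phi$ is tempered, $|D_H|^{1/2}S_\phi$ is bounded by a multiple of a power of $1+\log\|z\|$. By Lemma \ref{lem:C}, $|C_H|\le\iota\,|D_H|^{1/2}j^{-1/2}$. So \eqref{HC} shows that $\int f^\flat(a)\Theta_{\tilde\pi}(a^{-1})\,da$ converges absolutely. It equals the trace in \eqref{step1}: cut $f^\flat$ off to $|a|\ge\varepsilon$, where it has compact support, and let $\varepsilon\to0$.

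Apply Lemma \ref{lem:weyl} and \eqref{theta} to this integral, and insert the definition of $f^\flat$. The integrals over $b\in G_N$ and over $\Omega$ combine into an integral over $X=K_+^M$. On this space, $|a_{cy}|^{M/2}dx$ is $|cy|_{K_+}^{M/2}$ times the self-dual measure of $K_+^M$. The character $\psi_E(\tr\delta x^*a_{cy}x)$ becomes $\psi_{K_+}(cy\,x\delta x^*)$. Put $f_1=|\cdot|^{N/2}\tilde f$. Using $\alpha(cy)=\kappa(c)\alpha(y)$, we obtain
\begin{equation}\label{step2}
 e(\phi)S_{\phi^G}(f)=\int_{\Sigma_H}\omega_\pi(\varsigma)\,j(z)\,\alpha(y)\,|y|_K^{M/2}\mathcal J(y,f_1)\,S_\phi(h)\,dz .
\end{equation}
The outer integral in $\mathcal J(y,f_1)$ converges absolutely for every $z$. This follows from \eqref{HC}, applied to the analogue of $f^\flat$ formed with $|f^\wedge|$.

\paragraph{The kernel.}
We now evaluate $\mathcal J(y,f_1)$ by Proposition \ref{prop:gauss}. Split $\tilde f$ into finitely many pieces on which $|u|_{K^\#}/\rho$ is constant. The bracket of that proposition is holomorphic at $0$ for each piece. So we may replace $|u|_{K^\#}^s$ by $\rho^s$ without changing the value at $0$.

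By \eqref{compare}, the function $\rho^{s-1}$ is integrable against $|C_G\tilde f|\,d\delta$ for $\Re s>0$. Applying this and \eqref{match} to $|f|$ gives the absolute convergence in part 1. By \eqref{compare} and \eqref{match}, $Z(s,h,f)$ is meromorphic and holomorphic at $0$, and
\begin{equation}\label{step3}
 \omega_\pi(\varsigma)\,j(z)\,\alpha(y)\,|y|_K^{M/2}\mathcal J(y,f_1)=\iota\,|D_H(h)|\,Z(0,h,f).
\end{equation}
This proves part 1.

Put $\varphi(h)=|D_H(h)|^{1/2}Z(0,h,f)$. By \eqref{step3} and Proposition \ref{prop:gauss}, $\varphi$ is locally constant on $\Sigma_H$. It satisfies $|\varphi|\le j^{1/2}O(\cdot,|f^\flat|)$, so it is rapidly integrable. Equation \eqref{step2} becomes
\begin{equation}\label{final}
 e(\phi)S_{\phi^G}(f)=\iota\int_{\Sigma_H}\varphi\,|D_H|^{1/2}S_\phi\,dz .
\end{equation}

\paragraph{The test function.}
The function $f^\flat$ is bi-invariant under a compact open subgroup. So the expression \eqref{step1} vanishes outside finitely many families. On a family, $\phi\otimes\mu_H=\sigma\oplus\phi_1\oplus\bar\sigma^\vee$, where $\sigma$ varies by unramified twists. The root number of $\sigma\oplus\bar\sigma^\vee$ is $\det\sigma(-1)$, so $e(\phi)$ is constant on the family. By Theorem \ref{thm:AM}(iii), $S_{\phi^G}(f)$ is a trigonometric polynomial there.

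Theorem \ref{thm:PW}(i) therefore provides $f^H\in C_c^\infty(H(F))$ satisfying part 3. By \eqref{weyl} and \eqref{final}, the difference $\varphi-J_H^{\mathrm{st}}(\cdot,f^H)$ satisfies the hypothesis of Corollary \ref{cor:unique}. Hence it vanishes, which is part 2. \qed

\section{Consequences}

\subsection{The torus $\U(1)^n$}

Let $\mathcal T_r$ be the operator $f\mapsto f^H$ for $G=\U(r)$ and $H=\U(r-1)$. By Theorem \ref{thm:main}, it acts on stable orbital integrals through an explicit kernel. View a character $\xi$ of $E^1$ as a character of $\U(r)$ through the determinant, and as a character of $E^\times$ through $x\mapsto x/\bar x$.

\begin{corollary}\label{cor:tori}
Let $\phi$ be a sum of $n$ characters of $E^\times$, each restricting to $\sgn_E^{n-1}$ on $F^\times$. There are characters $\xi_1,\dots,\xi_n$ of $E^1$ such that $\phi=\phi_n$, where $\phi_1=\xi_1$ and $\phi_r=\phi_{r-1}^{\U(r)}\otimes\xi_r$. For these characters,
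\[
 S_\phi(f)=\int_{E^1}\xi_1\cdot\mathcal T_2\big(\xi_2\cdot\mathcal T_3(\cdots\mathcal T_n(\xi_nf))\big).
\]
\end{corollary}
\begin{proof}
Choose $\xi_n$ so that $\mu^{n-1}\xi_n$ is a summand of $\phi$. The other summands, twisted by $\mu^{1-2n}\xi_n^{-1}$, form a parameter $\phi_{n-1}$ of the same kind. Theorem \ref{thm:main} gives $S_\phi(f)=S_{\phi_{n-1}}(\mathcal T_n(\xi_nf))$, and we conclude by induction.
\end{proof}

\subsection{Root numbers}

\begin{corollary}\label{cor:root}
For $H=G=\SO(2n+1)$, the kernel of case \textup{(B)} defines an involution of the space of stable orbital integrals. Each tempered stable character $S_\phi$ is an eigenvector of its transpose, with eigenvalue $\epsilon(\frac12,\phi,\psi)$.
\end{corollary}
\begin{proof}
Take $k=0$ in Theorem \ref{thm:main}. The root numbers are $\pm1$, so the square of the operator is the identity by Corollary \ref{cor:unique}.
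\end{proof}

Composing with this involution removes the factor $e(\phi)$ from Theorem \ref{thm:main} in case (B).

\subsection{The Fourier transform on the Steinberg--Hitchin base}

Let $G=\Sp(2m)$. The coefficients of $P_g(t)=t^m+\sum_{i<m}p_i(g)t^i$ identify its Steinberg--Hitchin base with $F^m$. For $\eta\in F^m$ put
\[
 \hat f(\eta)=\int_{G(F)}f(g)\,\psi\Big(\sum_{i<m}\eta_ip_i(g)\Big)dg .
\]
The trace of $f$ in the trivial representation is $\hat f(0)$. This is the local reason why that representation appears as the zero term of the Poisson summation in \cite{FLN}.

Let $\mathrm{Sec}_n\subset F^m$ be the set of points $(\tr_{A/F}(a\tau^i))_{0\le i<m}$, where $A$ is \'etale of degree $n$ and $a,\tau\in A$. It lies in the cone over the $n$-th secant variety of the rational normal curve. This cone has dimension at most $2n$.

\begin{corollary}\label{cor:secant}
Let $1\le n\le m$, and let $\phi$ be a tempered parameter of $\SO_\chi(2n)$. Then $S_{\phi^G}(f)$ depends only on the restriction of $\hat f$ to $\mathrm{Sec}_n$.
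\end{corollary}
\begin{proof}
Suppose that $\hat f$ vanishes on $\mathrm{Sec}_n$, and let $h$ be very regular. The direct image of $f\,dg$ under $g\mapsto P_g(\tau)\in K^\#$ has zero Fourier transform, so it is zero. In case (D), both $\Delta(h,g)$ and $\rho(h,g)$ are functions of $P_g(\tau)$. Hence $Z(s,h,f)=0$, and $S_{\phi^G}(f)=0$ by \eqref{final}.
\end{proof}

\end{document}
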